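\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\title{Born's Rule on Arbitrary Cauchy Surfaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcounter{remarks}

\begin{document}
\maketitle

\begin{abstract}
In 2021, Lill and Tumulka derived Born's rule on an arbitrary Cauchy surface $\Sigma$ in Minkowski space-time from the Born and collapse rules on spacelike hyperplanes. Their main theorem says that, if nothing propagates faster than light, the Born probabilities on piecewise flat surfaces approaching $\Sigma$ converge to those on $\Sigma$. We prove this in about one page. The point is that the detectors on $\Sigma$ and those on a nearby surface act in exactly the same way on every state with no particle in a thin layer around the detector edges. The argument gives an explicit error bound and does not need the approximation to be monotone or piecewise flat. We also show that the assumption of interaction locality can be dropped from the derivation, and we correct an auxiliary clause of the original theorem.
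\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Born's rule gives the statistics of a position measurement made at one instant of a Lorentz frame. The {\bf curved Born rule} makes the corresponding prediction for detectors arranged along any Cauchy surface $\Sigma$ in Minkowski space-time: the configuration they find is $|\Psi_\Sigma|^2$-distributed. Lill and Tumulka \cite{LiT} derived it by approximating $\Sigma$ with piecewise flat surfaces, applying the usual measurement postulates on each flat piece, and passing to the limit. The passage to the limit is their main theorem, and we give a simpler proof of it.

The rest of this section describes the setting and states the results, and Section~\ref{sec:definitions} supplies the definitions. Section~\ref{sec:detection} treats detection on piecewise flat surfaces, and Section~\ref{sec:approx} the auxiliary clause mentioned in the abstract. The convergence proof is in Section~\ref{sec:proof}; it is independent of Sections~\ref{sec:detection} and \ref{sec:approx}.

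\subsection{Hypersurface Evolution}

We use the framework of Lienert and Tumulka \cite{LT}. Each Cauchy surface $\Sigma$ carries a Hilbert space $\sH_\Sigma$, and unitary maps $U_\Sigma^{\Sigma'}$ transport the state from one surface to another, so that an initial state $\Psi_0\in\sH_{\Sigma_0}$ determines $\Psi_\Sigma=U_{\Sigma_0}^\Sigma\Psi_0$. A configuration is a finite subset of $\Sigma$. The space $\Gamma(\Sigma)$ of configurations carries a projection-valued measure (PVM) $P_\Sigma$ acting on $\sH_\Sigma$, and ``$|\Psi_\Sigma|^2$'' stands for the measure $\|P_\Sigma(\cdot)\Psi_\Sigma\|^2$. For a Borel set $B\subseteq\Sigma$, put
\begin{equation}
\emptyset(B):=\{q\in\Gamma(\Sigma):q\cap B=\emptyset\},\quad
\exists(B):=\Gamma(\Sigma)\setminus\emptyset(B),\quad
\forall(B):=\emptyset(\Sigma\setminus B).
\end{equation}
Our only locality assumption is {\bf propagation locality} (PL), which forbids wave functions to spread faster than light.

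\subsection{Previous Results}

The curved Born rule was first derived in this framework in \cite{LT}, with detectors on pieces of the horizontal hyperplanes of one frame. That paper also proposed the detection process with tilted pieces, which was worked out in \cite{LiT} and is the one considered here. Both derivations assume, besides (PL), that spacelike separated regions do not interact ({\bf interaction locality}).

The convergence proof in \cite[Sec.~5]{LiT} is a squeeze argument. For each outcome it constructs an inner and an outer sequence of sets in $\Gamma(\Sigma)$. Four lemmas show that these bound the probability on $\Sigma$, that they bound the probabilities on the approximating surfaces, that the underlying regions are monotone, and that the differences shrink to a null set.

Two ingredients of our proof come from there. Our inequality \eqref{eq:twosided} for a single detector is a variant of one in the proof of \cite[Lemma~4]{LiT}, and as in \cite{LT,LiT}, the error disappears in the end because the detector edges have volume zero. What replaces the squeeze argument is an identity: the projections on the two surfaces are \emph{equal} on one subspace, which is the same for all detectors and all outcomes (Lemma~\ref{lem:exact}). Such identities can be multiplied, so no inner and outer outcome sets have to be constructed or compared. The geometry reduces to one triangle inequality, and the limit to the right-continuity of a distribution function.

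\subsection{Detection Process}
\label{sec:introdetection}

\begin{definition}
An {\bf admissible partition} of $\Sigma$ is a tuple $\sP=(P_1,\ldots,P_r)$ of disjoint bounded Borel subsets of $\Sigma$ whose boundaries in $\Sigma$ have invariant 3-volume zero.
\end{definition}

Each $P_\ell$ holds a detector, which reports $L_\ell=1$ if it finds a particle and $L_\ell=0$ if not. The rest of $\Sigma$ is not observed. For any tuple of Borel sets, admissible or not, the configurations producing the outcome $L\in\{0,1\}^r$ form the set
\begin{equation}\label{eq:M}
M_\sP(L):=\bigcap_{\ell:\,L_\ell=0}\emptyset(P_\ell)\;\cap\bigcap_{\ell:\,L_\ell=1}\exists(P_\ell).
\end{equation}

Measurement postulates are assumed only on spacelike hyperplanes $E$.

\bigskip

\noindent{\bf Flat Born and collapse rules.} {\it A test for particles in $B\subseteq E$ on the unit vector $\Psi_E$ gives 1 with probability $\|P_E(\exists(B))\Psi_E\|^2$ and 0 with probability $\|P_E(\emptyset(B))\Psi_E\|^2$. Afterwards the state is the corresponding projected vector, normalized.}

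\bigskip

A {\bf triangular surface} $\Upsilon$ is a Cauchy surface assembled from tetrahedra $\Delta_k$ lying in spacelike hyperplanes $E_k$ (Definition~\ref{def:triangular}). Let $\sB=(B_1,\ldots,B_r)$ consist of disjoint bounded Borel subsets of $\Upsilon$. Only finitely many of the flat pieces $B_{k\ell}:=\Delta_k\cap B_\ell$ are non-empty. The {\bf sequential detection process} goes through these pieces in some order, each time evolving the state to $E_k$ and testing $B_{k\ell}$ by the flat rules. The {\bf parallel detection process} is the joint quantum measurement of the projections $U_{E_k}^\Upsilon P_{E_k}(\exists(B_{k\ell}))U_\Upsilon^{E_k}$. In both, $L_\ell=1$ means that a particle was found in $B_{k\ell}$ for some $k$.

\begin{prop}\label{prop:triangular}
Assume (PL) and the flat Born and collapse rules. Then the projections of the parallel process commute. For a unit vector $\Psi_\Upsilon$, the parallel process and the sequential process in any order give the outcome $L$ with probability $\|P_\Upsilon(M_\sB(L))\Psi_\Upsilon\|^2$.
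\end{prop}

\subsection{Main Result}

Fix a Lorentz frame and let $\pi(x^0,\bx):=\bx$. Every Cauchy surface $\Sigma$ is the graph $x^0=f_\Sigma(\bx)$ of a function on $\RRR^3$, and $\Upsilon_n\to\Sigma$ {\bf uniformly} means that $f_{\Upsilon_n}\to f_\Sigma$ uniformly. Let $\pi_\Sigma^\Upsilon:\Sigma\to\Upsilon$ be the map that moves points parallel to the time axis.

\begin{theorem}\label{thm:1}
Consider a hypersurface evolution satisfying (PL) and a unit vector $\Psi_0\in\sH_{\Sigma_0}$ on some Cauchy surface $\Sigma_0$. Let the Cauchy surfaces $\Upsilon_n$ converge uniformly to the Cauchy surface $\Sigma$, let $\sP$ be an admissible partition of $\Sigma$, and put $\sB_n:=\bigl(\pi_\Sigma^{\Upsilon_n}(P_1),\ldots,\pi_\Sigma^{\Upsilon_n}(P_r)\bigr)$.
\begin{enumerate}
\item[(a)] For every $L\in\{0,1\}^r$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\bigl\|P_{\Upsilon_n}(M_{\sB_n}(L))\,U_{\Sigma_0}^{\Upsilon_n}\Psi_0\bigr\|^2
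=\bigl\|P_\Sigma(M_\sP(L))\,U_{\Sigma_0}^\Sigma\Psi_0\bigr\|^2,
\end{equation}
and $U_{\Upsilon_n}^\Sigma P_{\Upsilon_n}(M_{\sB_n}(L))\,U_\Sigma^{\Upsilon_n}\to P_\Sigma(M_\sP(L))$ strongly.
\item[(b)] The sets in $\sB_n$ are disjoint, bounded, and Borel. For triangular $\Upsilon_n$, they form an admissible partition if and only if all $\pi(\partial P_\ell)$ are Lebesgue null sets. This holds automatically if $\Sigma$ has a spacelike tangent plane over Lebesgue-almost every point of $\RRR^3$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:triangular} does not require admissibility, so it applies to $\sB_n$ in all cases. Combining it with \eqref{eq:limit} gives the curved Born rule:

\begin{cor}\label{cor:main}
In the setting of Theorem~\ref{thm:1}, let the $\Upsilon_n$ be triangular and assume the flat Born and collapse rules. For either detection process on $\Upsilon_n$, the probability of the outcome $L$ tends to $\|P_\Sigma(M_\sP(L))\Psi_\Sigma\|^2$.
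\end{cor}

\paragraph{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\theremarks}
\item {\it Comparison of the statements.} Part (a) contains the limit formula of \cite[Theorem~1]{LiT} and the strong convergence of \cite[Corollary~2]{LiT}. There, the $\Upsilon_n$ must also be triangular and increasing, and $\Sigma_0$ must lie in the past of $\Sigma$. Our Corollary~\ref{cor:main} is \cite[Corollary~1]{LiT} without interaction locality. In all these statements, here and there, the sequence $(\Upsilon_n)$ is part of the data.

\item {\it The admissibility clause.} In \cite[Theorem~1]{LiT}, $\sB_n$ is asserted to be admissible without any condition. The proof given there uses that the tangent planes of $\Sigma$ are spacelike almost everywhere. Not every Cauchy surface has this property, and the unconditional assertion is false (Section~\ref{sec:approx}). Part (b) proves it in exactly the cases in which it is true. Part (a) and Corollary~\ref{cor:main} hold for every Cauchy surface.
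\setcounter{remarks}{\value{enumi}}
\end{enumerate}

\section{Definitions}
\label{sec:definitions}

\subsection{Geometric Notions}

The speed of light is 1, and subsets are taken to be Borel. As in \cite{LT,LiT}, a {\bf Cauchy surface} is a set that meets each inextendible causal curve exactly once. Applied to straight lines, this shows that $\Sigma$ is the graph of a function $f_\Sigma:\RRR^3\to\RRR$ with
\begin{equation}\label{eq:lip}
|f_\Sigma(\bx)-f_\Sigma(\by)|<|\bx-\by|\qquad\text{for }\bx\neq\by.
\end{equation}
For $A\subseteq\RRR^3$ we write $A^c:=\RRR^3\setminus A$ and
\begin{equation}
A_\Sigma:=\{(f_\Sigma(\bx),\bx):\bx\in A\}.
\end{equation}
By \eqref{eq:lip}, the map $\pi:\Sigma\to\RRR^3$ is bi-Lipschitz. So $A_\Sigma$ is bounded if and only if $A$ is, and its boundary in $\Sigma$ is $(\partial A)_\Sigma$. The gradient of $f_\Sigma$ exists almost everywhere by Rademacher's theorem, and the tangent plane is spacelike where $|\nabla f_\Sigma|<1$. The invariant 3-volume is
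\begin{equation}\label{eq:volume}
\mu_\Sigma(A_\Sigma)=\int_A\sqrt{1-|\nabla f_\Sigma|^2}\;d^3\bx.
\end{equation}
A set $S\subseteq\Gamma(\Sigma)$ is {\bf null} if, for every $m\geq0$, the orderings of its $m$-point configurations form a null set for the product measure $\mu_\Sigma^{\otimes m}$.

\begin{definition}\label{def:triangular}
A Cauchy surface is {\bf triangular} if it is the union of the closures of countably many disjoint tetrahedra $\Delta_k$, each open in a spacelike hyperplane $E_k$, of which only finitely many meet any given bounded set.
\end{definition}

\subsection{Hypersurface Evolution}

\begin{definition}\label{def:evolution}
A {\bf hypersurface evolution} assigns to each Cauchy surface $\Sigma$ a Hilbert space $\sH_\Sigma$ and a PVM $P_\Sigma$ on $\Gamma(\Sigma)$ that acts on $\sH_\Sigma$ and vanishes on null sets. To each pair of Cauchy surfaces it assigns a unitary map $U_\Sigma^{\Sigma'}:\sH_\Sigma\to\sH_{\Sigma'}$, such that $U_\Sigma^\Sigma=I$ and $U_{\Sigma'}^{\Sigma''}U_\Sigma^{\Sigma'}=U_\Sigma^{\Sigma''}$.
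\end{definition}

The definition in \cite{LT,LiT} also demands a unique vacuum and a tensor factorization of $\sH_\Sigma$ and $P_\Sigma$. We need neither.

If $\mu_\Sigma(B)=0$, then the $m$-tuples with an entry in $B$ form a $\mu_\Sigma^{\otimes m}$-null set. Hence
\begin{equation}\label{eq:null}
\mu_\Sigma(B)=0\quad\Longrightarrow\quad P_\Sigma(\exists(B))=0.
\end{equation}

To compare different surfaces we work in $\sH_{\Sigma_0}$. For $A\subseteq\RRR^3$, the projection
\begin{equation}
N_\Sigma(A):=U_\Sigma^{\Sigma_0}\,P_\Sigma(\emptyset(A_\Sigma))\,U_{\Sigma_0}^\Sigma
\end{equation}
represents ``no particle in $A_\Sigma$.'' Because $P_\Sigma$ is a PVM,
\begin{equation}\label{eq:mult}
N_\Sigma(A)\,N_\Sigma(B)=N_\Sigma(A\cup B).
\end{equation}
In particular, these projections commute for fixed $\Sigma$.

\subsection{Locality Property}

For $B\subseteq\Sigma$, the {\bf grown set} $\Gr(B,\Sigma')$ consists of the points of $\Sigma'$ in the causal future or past of $B$. Recall that for projections, $F\leq G$ is equivalent to $FG=GF=F$.

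\begin{definition}
A hypersurface evolution satisfies {\bf (PL)} if, for any two Cauchy surfaces $\Sigma,\Sigma'$ and any $B\subseteq\Sigma$,
\begin{equation}
U_\Sigma^{\Sigma'}P_\Sigma(\forall(B))\,U_{\Sigma'}^\Sigma\leq P_{\Sigma'}\bigl(\forall(\Gr(B,\Sigma'))\bigr).
\end{equation}
\end{definition}

Let $A,B\subseteq\RRR^3$. The sets $A_\Sigma$ and $B_{\Sigma'}$ are {\bf spacelike separated} if $|f_\Sigma(\bx)-f_{\Sigma'}(\by)|<|\bx-\by|$ for all $\bx\in A$ and $\by\in B$. In that case $\Gr(A_\Sigma,\Sigma')$ is disjoint from $B_{\Sigma'}$, so (PL) gives
\begin{equation}\label{eq:PL}
A_\Sigma,\ B_{\Sigma'}\text{ spacelike separated}\quad\Longrightarrow\quad N_\Sigma(A^c)\leq N_{\Sigma'}(B).
\end{equation}
In words: if all particles are in $A_\Sigma$, then none is in $B_{\Sigma'}$. We use (PL) only in this form. Castrigiano rewrites the causality condition for a single particle in the analogous way \cite[Sec.~3.1]{Cas}.

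\section{Detection Process on Triangular Surfaces}
\label{sec:detection}

\begin{proof}[Proof of Proposition~\ref{prop:triangular}]
Suppose that two Cauchy surfaces share a region, $A_\Sigma=A_{\Sigma'}$. By \eqref{eq:lip}, $(A^c)_\Sigma$ is spacelike separated from this region, so \eqref{eq:PL} gives $N_\Sigma(A)\leq N_{\Sigma'}(A)$. By symmetry,
\begin{equation}\label{eq:coherence}
N_\Sigma(A)=N_{\Sigma'}(A).
\end{equation}
Applying this to $B_{k\ell}\subseteq E_k\cap\Upsilon$ and passing to complementary projections, we get
\begin{equation}
U_{E_k}^\Upsilon\,P_{E_k}(\exists(B_{k\ell}))\,U_\Upsilon^{E_k}=P_\Upsilon(\exists(B_{k\ell})).
\end{equation}
Thus all measured projections, transported to $\Upsilon$, belong to the one PVM $P_\Upsilon$, and they commute.

The remaining step is as in \cite[Sec.~3]{LiT}. Let $s=(s_{k\ell})$ list the results of the individual tests. In both processes, $s$ has probability $\|\Pi_s\Psi_\Upsilon\|^2$, where $\Pi_s$ is the product of the transported projections for these results. For the parallel process this is the definition. For the sequential one it holds because the normalizing factors cancel when the conditional probabilities are multiplied. In any order, the product is $\Pi_s=P_\Upsilon(S_s)$, where $S_s$ is the set of configurations that meet exactly those $B_{k\ell}$ with $s_{k\ell}=1$.

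The $S_s$ are disjoint. Their union over all $s$ that yield $L$ differs from $M_\sB(L)$ only in configurations with a point on a face of some tetrahedron. The faces have total volume zero, so summing over these $s$ and using \eqref{eq:null} proves the claim.
\end{proof}

\paragraph{Remark.}
\begin{enumerate}
\setcounter{enumi}{\theremarks}
\item {\it Overlapping surfaces.} In \cite[Lemma~2]{LiT}, the counterpart of \eqref{eq:coherence} is obtained from interaction locality. For one-particle localization observables, De Rosa and Moretti \cite{DM} postulate the analogue of \eqref{eq:coherence} and deduce a causality condition from it. The implication used above goes in the opposite, easy direction.
\setcounter{remarks}{\value{enumi}}
\end{enumerate}

\section{Partitions of the Approximating Surfaces}
\label{sec:approx}

\begin{proof}[Proof of Theorem~\ref{thm:1}(b)]
Put $A_\ell:=\pi(P_\ell)$. The sets in $\sB_n$ are the $(A_\ell)_{\Upsilon_n}$. They are disjoint, bounded, and Borel, with boundaries $(\partial A_\ell)_{\Upsilon_n}$. On a triangular surface the integrand in \eqref{eq:volume} is positive almost everywhere, so these boundaries have volume zero exactly when the sets $\partial A_\ell=\pi(\partial P_\ell)$ are Lebesgue null. If $|\nabla f_\Sigma|<1$ almost everywhere, the same equivalence holds on $\Sigma$, where the boundaries have volume zero by hypothesis.
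\end{proof}

The following example, built from a textbook function, shows that the condition in (b) can fail. Let $K\subset[0,1]$ be compact and nowhere dense with positive Lebesgue measure, and let
\begin{equation}
h(t):=\int_{-\infty}^t 1_K(u)\,du,\qquad f(\bx):=h(x^1).
\end{equation}
Every interval has a subinterval disjoint from $K$, so $0\leq h(t)-h(u)<t-u$ for $u<t$. Thus $f$ is bounded and satisfies \eqref{eq:lip}. The graph of any such function is a Cauchy surface, because along an inextendible causal curve $(t,\bx(t))_{t\in\RRR}$, the continuous function $t-f(\bx(t))$ increases strictly from $-\infty$ to $\infty$.

Let $\Sigma$ be the graph of $f$ and $A:=K\times[0,1]^2$. Then $\partial A=A$ has positive Lebesgue measure. But $h'=1$ almost everywhere on $K$, so $\mu_\Sigma(A_\Sigma)=0$. Hence $\sP=(A_\Sigma)$ is admissible, while its copy on any triangular surface is not.

This $\Sigma$ has an approximating sequence of the kind required in \cite{LiT}. Let $h_n$ interpolate $h$ linearly between the points of $3^{-n}\ZZZ$. Its slopes lie in $[0,1)$, and $|h_n-h|\leq3^{-n}$. So the functions $h_n(x^1)-2\cdot3^{-n}$ are bounded, satisfy \eqref{eq:lip}, and increase uniformly to $f$. Cutting each cube of the lattice $3^{-n}\ZZZ^3$ into six tetrahedra shows that their graphs are triangular.

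The example also refutes the conjecture, made in a footnote in \cite[Sec.~2.1]{LiT}, that $\mu_\Sigma$-null sets always project to Lebesgue null sets.

\section{Proof of Theorem~\ref{thm:1}(a)}
\label{sec:proof}

We define a layer around the detector edges, show that the choice of surface is irrelevant when the layer contains no particle, and then let the layer shrink.

Put $A_\ell:=\pi(P_\ell)$ and $Z:=\bigcup_{\ell=1}^r\partial A_\ell$. The set $Z$ is compact, and $\mu_\Sigma(Z_\Sigma)=0$. We may assume $Z\neq\emptyset$, since otherwise all $A_\ell$ are empty and there is nothing to prove. For $\bx\in\RRR^3$ and $\varepsilon\geq0$, define
\begin{equation}\label{eq:g}
g(\bx):=\min_{\bz\in Z}\Bigl(|\bx-\bz|-|f_\Sigma(\bx)-f_\Sigma(\bz)|\Bigr),
\qquad C^\varepsilon:=\{\bx:g(\bx)\leq\varepsilon\}.
\end{equation}
By \eqref{eq:lip}, $g$ is continuous, zero on $Z$, and positive elsewhere. In particular, $C^0=Z$.

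Fix $L$. For any Cauchy surface $\Upsilon$, the projection belonging to the outcome $L$ of detectors in $(A_1)_\Upsilon,\ldots,(A_r)_\Upsilon$, transported to $\sH_{\Sigma_0}$, is by \eqref{eq:M}
\begin{equation}\label{eq:Q}
Q_\Upsilon:=\prod_{\ell:\,L_\ell=0}N_\Upsilon(A_\ell)\prod_{\ell:\,L_\ell=1}\bigl(I-N_\Upsilon(A_\ell)\bigr).
\end{equation}
So the probabilities in \eqref{eq:limit} are $\|Q_{\Upsilon_n}\Psi_0\|^2$ and $\|Q_\Sigma\Psi_0\|^2$.

\begin{lemma}\label{lem:exact}
Suppose that $|f_\Upsilon-f_\Sigma|\leq\varepsilon$ on $Z$, and let $R:=N_\Sigma(C^\varepsilon)$. Then
\begin{equation}
Q_\Upsilon R=Q_\Sigma R.
\end{equation}
\end{lemma}

\begin{proof}
Write $C=C^\varepsilon$, and let $A$ be one of the $A_\ell$. Suppose that $\bx\notin C$ and that exactly one of the points $\bx,\by$ lies in $A$. The segment from $\bx$ to $\by$ then contains a point $\bz\in\partial A\subseteq Z$. By \eqref{eq:lip} for $\Upsilon$, and because $g(\bx)>\varepsilon$,
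\begin{equation}
\begin{aligned}
|f_\Sigma(\bx)-f_\Upsilon(\by)|
&\leq|f_\Sigma(\bx)-f_\Sigma(\bz)|+\varepsilon+|\bz-\by|\\
&<|\bx-\bz|+|\bz-\by|=|\bx-\by|.
\end{aligned}
\end{equation}
Thus $(A^c\setminus C)_\Sigma$ is spacelike separated from $A_\Upsilon$, and $(A^c)_\Upsilon$ from $(A\setminus C)_\Sigma$. For these two pairs, \eqref{eq:PL} reads
\begin{equation}\label{eq:twosided}
N_\Sigma(A\cup C)\leq N_\Upsilon(A)\leq N_\Sigma(A\setminus C).
\end{equation}
Using in turn the right inequality, \eqref{eq:mult}, the left inequality, and \eqref{eq:mult} again, we find
\begin{equation}
\begin{aligned}
N_\Upsilon(A)\,R&=N_\Upsilon(A)\,N_\Sigma(A\setminus C)\,R=N_\Upsilon(A)\,N_\Sigma(A\cup C)\\
&=N_\Sigma(A\cup C)=R\,N_\Sigma(A).
\end{aligned}
\end{equation}
So when $R$ is moved from right to left through the product \eqref{eq:Q}, it turns each $N_\Upsilon$ into $N_\Sigma$. This gives $Q_\Upsilon R=RQ_\Sigma=Q_\Sigma R$.
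\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(a)]
The Born probability on $\Sigma$ of a particle in the layer is
\begin{equation}
p(\varepsilon):=\bigl\|\bigl(I-N_\Sigma(C^\varepsilon)\bigr)\Psi_0\bigr\|^2
=\bigl\|P_\Sigma\bigl(\exists(C^\varepsilon_\Sigma)\bigr)\Psi_\Sigma\bigr\|^2.
\end{equation}
Since configurations $q$ are finite, $p$ is the distribution function of the random variable $\min_{x\in q}g(\pi(x))$, with $\min\emptyset=\infty$. It is therefore right-continuous. Moreover, $p(0)=0$ by $C^0=Z$ and \eqref{eq:null}.

Now let $\varepsilon_n:=\max_Z|f_{\Upsilon_n}-f_\Sigma|$, which tends to $0$. A difference of two projections lies between $-I$ and $I$, so it has norm at most 1. Lemma~\ref{lem:exact} therefore yields
\begin{equation}
\bigl\|(Q_{\Upsilon_n}-Q_\Sigma)\Psi_0\bigr\|^2
=\bigl\|(Q_{\Upsilon_n}-Q_\Sigma)\bigl(I-N_\Sigma(C^{\varepsilon_n})\bigr)\Psi_0\bigr\|^2
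\leq p(\varepsilon_n)\longrightarrow0.
\end{equation}
This proves \eqref{eq:limit}. As $\Psi_0$ was an arbitrary unit vector, $Q_{\Upsilon_n}\to Q_\Sigma$ strongly, and conjugation with $U_{\Sigma_0}^\Sigma$ gives the second assertion.
\end{proof}

\paragraph{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\theremarks}
\item {\it Error bound.} In Lemma~\ref{lem:exact}, the self-adjoint operator $D:=Q_\Upsilon-Q_\Sigma$ satisfies $DR=0$, hence $D=(I-R)D(I-R)$. Taking the expectation in $\Psi_0$ gives
\begin{equation}
\Bigl|\,\|Q_\Upsilon\Psi_0\|^2-\|Q_\Sigma\Psi_0\|^2\Bigr|\leq p(\varepsilon).
\end{equation}
So the error made by replacing $\Sigma$ with $\Upsilon$ is at most the probability of a particle in the layer, much as in the coupling inequality of probability theory. If $f_\Sigma$ has a Lipschitz constant $v<1$, then by \eqref{eq:g} the layer lies within distance $\varepsilon/(1-v)$ of $Z$.

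\item {\it What was used.} The proof needs the uniform convergence $f_{\Upsilon_n}\to f_\Sigma$ only on the set $Z$ of detector edges. It works verbatim in any number of space dimensions.
\setcounter{remarks}{\value{enumi}}
\end{enumerate}

\end{document}
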